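# The Newtonian potential as a large-time profile for heat equations with arbitrary memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortázar, Quirós and Wolanski proved that, for $N\ge3$, rescaled solutions of the Caputo heat equation in $\mathbb R^N$ converge on compact sets to the Newtonian potential of the initial datum. We determine exactly which memory kernels have this property. For every nonincreasing kernel and every dimension we find the decay rate on compact sets, and for $N\ge3$ we give an explicit necessary and sufficient condition for the Newtonian profile. No scaling or regularity of the kernel is assumed. For all log-convex and all regularly varying kernels we also prove a two-term asymptotic formula, uniform on compact sets and in all intermediate scales.

## 1. Introduction

### 1.1 Setting

We study

$$
b\,\partial_tu+\partial_t\int_0^t k(t-\tau)\big(u(\cdot,\tau)-u_0\big)\,d\tau=\Delta u\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=u_0. \tag{1}
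$$

Our standing assumptions are:

- $k:(0,\infty)\to[0,\infty)$ is nonincreasing, right-continuous, integrable near $0$, and tends to $0$ at infinity;
- $b\ge0$, and either $b>0$ or $k(0+)=\infty$;
- $0\le u_0\in L^1(\mathbb R^N)$ and $M=\int u_0>0$.

The Caputo derivative is the case $b=0$, $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, $0<\alpha<1$.

Let $\nu=-dk$, so that $\nu((t,\infty))=k(t)$. Let $(S_s)_{s\ge0}$ be the subordinator with drift $b$ and Lévy measure $\nu$, and put $E_t=\inf\{s\ge0:S_s>t\}$. With $H_s(x)=(4\pi s)^{-N/2}e^{-|x|^2/4s}$, the mild solution of (1) is

$$
u(\cdot,t)=Z(\cdot,t)*u_0,\qquad Z(x,t)=\mathbb E\,H_{E_t}(x).
$$

This representation is standard [3, 4]. Indeed, the Laplace exponent of $S$ is $\phi(\lambda)=b\lambda+\lambda\int_0^\infty e^{-\lambda t}k(t)\,dt$, and the Fourier–Laplace transform of $Z$ is $\phi(\lambda)/[\lambda(\phi(\lambda)+|\xi|^2)]$, as (1) requires.

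For $N\ge3$, let $G=\int_0^\infty H_s\,ds=c_N|x|^{2-N}$ and let $\Phi=G*u_0$ be the Newtonian potential. Pointwise statements refer to points where $\Phi$ is finite. Finally, set

$$
h(t)=\frac1t\Big(b+\int_0^tk(\tau)\,d\tau\Big).
$$

The characteristic length at time $t$ is $h(t)^{-1/2}$.

### 1.2 Previous results

In the Caputo case, Cortázar, Quirós and Wolanski [1] proved that $\Gamma(1-\alpha)t^\alpha u\to\Phi$ in $L^p_{\rm loc}$ when $N\ge3$. They also found constant profiles for $N\le2$ and described the other space-time scales. They extended this work to the fractional Laplacian in [2].

For general kernels, the best results I know are the following.

- **Decay bounds.** Kemppainen, Siljander, Vergara and Zacher [3] proved $L^p$ upper bounds. They showed that their $L^2$ bound is optimal when, in our notation, $h=O(k)$.
- **Two-sided kernel bounds.** Chen, Kim, Kumagai and Wang [5] obtained these under weak scaling assumptions. Cho and Kim [6] treated doubling, (stretched) exponentially decaying, and truncated kernels. Such bounds do not identify a limit profile.
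- **Time averages.** The works [7, 8, 9] show that the Cesàro means of $u$ have profile $\Phi$ when the Laplace transform of $k$ is regularly varying. The inverse Laplacian of the datum also appears in the Laplace-domain expansions of [10].
- **Randomly stopped sums.** Denisov, Foss and Korshunov [11] proved one-term and two-term tail asymptotics for sums of finite-mean, strongly subexponential variables. These are probabilistic analogues of some cases of Theorem 3 below.

### 1.3 New results

For real $d>0$ we define a function $\rho_d$ directly from the kernel. Put $\rho_d(t)=1$ for $-\infty<t<1$. For $t\ge1$, put

$$
\begin{aligned}
\rho_d(t)&=h(t)^{d/2} &&(0<d<2),\\
\rho_2(t)&=h(t)+\int_{(t/2,\infty)}\log\frac{h((t-z)\vee1)}{h(t)}\,\nu(dz),\\
\rho_d(t)&=k(t)+R_d(t)&&(d>2),
\end{aligned}
$$

where

$$
R_d(t)=h(t)^{d/2}+\int_{(t/d,\,t]}\rho_{d-2}(t-z)\,\nu(dz).
$$

The recursion ends after finitely many steps. For $d=3$ it involves a single integral.

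**Theorem 1 (the decay rate, for every kernel).** *Let $N\ge1$, let $B$ be a ball, and let $1\le p\le\infty$. Suppose $u_0\in L^q_{\rm loc}$ for some $q\in[1,p]$ with $\frac N2(\frac1q-\frac1p)<1$. Then*

$$
\|u(\cdot,t)\|_{L^p(B)}\asymp\rho_N(t)\qquad\text{for large }t.
$$

*If $N\le2$, there is a function $w_N\asymp\rho_N$, independent of $u_0$, such that $u(\cdot,t)/w_N(t)\to M(4\pi)^{-N/2}$ in $L^p(B)$.*

**Theorem 2 (characterization of the Newtonian profile).** *Let $N\ge3$. There is $C=C(N,b,k)$ such that, for all $x$ and all $t\ge1$,*

$$
|u(x,t)-k(t)\Phi(x)|\le C\big(R_N(t)+k(t)\rho_{N-2}(t)\big)\big(M+\Phi(x)\big). \tag{2}
$$

*Moreover, the following statements about $t\to\infty$ are equivalent.*

*(i) $k>0$ and $R_N(t)=o(k(t))$.*

*(ii) $k>0$ and, for every $u_0$, $u(x,t)/(k(t)\Phi(x))\to1$ uniformly on compact sets.*

*(iii) For some $u_0$ and some function $a(t)>0$, $u(\cdot,t)/a(t)\to\Phi$ in the sense of distributions.*

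Thus, when (i) fails, no choice of datum or normalization gives the Newtonian profile.

The criterion simplifies if $k$ satisfies the following condition for some $t_0>0$ and $\Lambda\ge1$:

$$
k((1-\theta)x+\theta y)\le\Lambda\,k(x)^{1-\theta}k(y)^\theta\qquad(x,y\ge t_0,\ 0<\theta<1). \tag{Q}
$$

With $\Lambda=1$ this says that $k$ is eventually log-convex, which includes every completely monotone kernel.

Condition (Q) also holds for doubling kernels, meaning $k(t)\le Ck(2t)$ for large $t$, and hence for regularly varying ones. Indeed, let $x<y$ and $z=(1-\theta)x+\theta y$. Then $k(z)\le k(x)$, and doubling gives $k(z)\le C\theta^{-\beta}k(y)$ for some $\beta$. Since $(C\theta^{-\beta})^\theta$ is bounded, (Q) follows.

**Theorem 3 (closed formulas).** *Let $N\ge3$.*

*(a) Under (Q), $\rho_N\asymp k+h^{N/2}$ for large $t$. Condition (i) holds if and only if $h^{N/2}=o(k)$ and $k(t-1)/k(t)\to1$.*

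*(b) Suppose $k$ is eventually log-convex or is regularly varying at infinity. If $\ell(t)^2h(t)\to0$, then, uniformly for $|x|\le\ell(t)$,*

$$
u(x,t)=k(t)\Phi(x)+M\Big(\frac{h(t)}{4\pi}\Big)^{N/2}+o\Big(\big(k(t)+h(t)^{N/2}\big)\Phi(x)+h(t)^{N/2}\Big). \tag{3}
$$

*In particular, for these kernels (i) is equivalent to $h^{N/2}=o(k)$.*

For the classes treated in [5, 6], the order of decay is already given by the kernel bounds in those papers. To my knowledge, the rate for arbitrary kernels, the characterization in Theorem 2, and formula (3) in this generality are new.

Theorem 2 contains the Newtonian-potential theorem of [1] for every $p$, and improves the error rates stated there (Section 6). The characteristic and fast scales are not treated here.

## 2. Tail estimates

Constants $c,C>0$ may depend on $b$, $k$ and other fixed parameters, but not on $s,t,x$. When no argument is shown, $h$ and $k$ are evaluated at $t$.

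We have $h(t)=b/t+\int\min(1,z/t)\,\nu(dz)$. So $h$ is positive, nonincreasing and tends to $0$, while $th(t)$ is nondecreasing. In particular,

$$
k(\theta t)\le h(\theta t)\le h(t)/\theta\quad(0<\theta\le1),\qquad h(t)\ge h(1)/t\quad(t\ge1). \tag{4}
$$

For $s>0$ and $r>1$, define

$$
F(s,t)=\mathbb P(S_s>t),\qquad I_r(s,t)=\int_{(t/r,\,t]}F(s,t-z)\,\nu(dz).
$$

Both are nondecreasing in $s$. The function $F$ is nonincreasing in $t$ and equals $1$ for $t<0$. Also,

$$
\mathbb P(E_t<s)\le F(s,t)\le\mathbb P(E_t\le s).
$$

The next lemma uses three classical tools: Fuk–Nagaev truncation [12], the Mecke formula [13, Theorem 4.1], and the compensation formula [14].

**Lemma 4.** *Let $s,t>0$, $r>1$, $\sigma\ge s$, and let $f\ge0$ be a Borel function. Then*

$$
F(s,t)\le sh,\qquad 1-F(s,t)\le e^{1-sh/2}, \tag{5}
$$

$$
-sk\,F(s,t)\le F(s,t)-sk\le sI_r(s,t)+\min\{1,(esh)^r\}, \tag{6}
$$

$$
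F(\sigma,t)\ge\tfrac12\min\Big\{1,\frac{\sigma}{2s}F(s,t)\Big\}, \tag{7}
$$

$$
\mathbb Ef(E_t)\ge\int_0^\infty f(s)\int\big[F(s,t-z)-F(s,t)\big]\,\nu(dz)\,ds. \tag{8}
$$

*Proof.* (5): We have $\min(1,S_s/t)\le bs/t+\sum\min(1,z/t)$, where the sum runs over the jumps $z$ up to time $s$. The right side has mean $sh$, which gives the first bound. Next, $\mathbb P(S_s\le t)\le e\,\mathbb Ee^{-S_s/t}=e^{1-s\phi(1/t)}$. Since $1-e^{-x}\ge\frac12\min(1,x)$, we have $\phi(1/t)\ge h/2$.

(6): One jump larger than $t$ forces $S_s>t$. Hence $F\ge1-e^{-sk}\ge sk/(1+sk)$, which is the lower bound.

For the upper bound, put $y=t/r$ and let $S'$ be $S$ with all jumps larger than $y$ removed. By convexity of the exponential, for $\lambda>0$,

$$
\log\mathbb Ee^{\lambda S'_s}=sb\lambda+s\int_{(0,y]}(e^{\lambda z}-1)\,\nu(dz)\le s\,h(y)(e^{\lambda y}-1)\le rsh\,e^{\lambda y}.
$$

If $sh<1$, choose $e^{\lambda y}=1/(sh)$. Markov's inequality gives $\mathbb P(S'_s>t)\le(esh)^r$. This bound is trivial if $sh\ge1$.

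Now let $n_s$ be the number of jumps larger than $y$ up to time $s$. By the Mecke formula,

$$
\mathbb P(S_s>t,\ n_s\ge1)\le\mathbb E\big[n_s\mathbf 1_{\{S_s>t\}}\big]=s\int_{(y,\infty)}F(s,t-z)\,\nu(dz)=sk+sI_r(s,t).
$$

Adding the two estimates proves (6).

(7): Put $n=\lfloor\sigma/s\rfloor\ge\sigma/(2s)$. Independence of increments gives $1-F(\sigma,t)\le(1-F(s,t))^n\le e^{-nF(s,t)}$.

(8): At most one $s$ satisfies $S_{s-}\le t<S_s$, and such an $s$ equals $E_t$. Hence $f(E_t)\ge\sum_sf(s)\mathbf 1_{\{S_{s-}\le t<S_s\}}$. Take expectations and use the compensation formula. ∎

## 3. The decay rate

For $d>0$, write $\gamma=d/2$ and define

$$
w_d(t)=\mathbb E(1+E_t)^{-\gamma}=\gamma\int_0^\infty(1+s)^{-\gamma-1}F(s,t)\,ds,\qquad t\in\mathbb R.
$$

This function is positive and nonincreasing. It equals $1$ for $t<0$ and tends to $0$ at infinity. For $d>2$, also define

$$
J_d(t)=\int_{(t/d,\,t]}w_{d-2}(t-z)\,\nu(dz)=(\gamma-1)\int_0^\infty(1+s)^{-\gamma}I_d(s,t)\,ds. \tag{9}
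$$

**Proposition 5.** *For every $d>0$, $w_d\asymp\rho_d$ on $\mathbb R$. For $d>2$ and $t\ge1$, we have $R_d\asymp h^\gamma+J_d$ and*

$$
k+J_d\le(\gamma-1)w_d+d\,h\,w_d^{1-1/\gamma}. \tag{10}
$$

*Proof.* For $t<1$ we have $w_d(1)\le w_d(t)\le1$, so let $t\ge1$. By (5), $F(4/h,t)\ge1/2$. Therefore

$$
w_d(t)\ge c\,h^\gamma. \tag{11}
$$

*Case $d<2$.* The bound $F\le\min(1,sh)$ gives $w_d\le Ch^\gamma$.

*Case $d=2$.* For $\tau\le t$, put

$$
\psi(\tau)=\int_0^{1/h(t)}\frac{F(s,\tau)}{1+s}\,ds,\qquad \sigma=\frac1{h(\tau\vee1)}\in\Big[\frac1{h(1)},\frac1{h(t)}\Big].
$$

By (5),

$$
\int_0^\sigma\frac{F(s,\tau)}{1+s}\,ds\le\max\Big\{1,\frac1{h(1)}\Big\},\qquad
\int_\sigma^\infty\frac{1-F(s,\tau)}{1+s}\,ds\le\int_\sigma^\infty e^{1-s/(2\sigma)}\frac{ds}s=C.
$$

Hence, uniformly in $\tau\le t$,

$$
\psi(\tau)=\log\frac{h(\tau\vee1)}{h(t)}+O(1).
$$

Use (6) with $r=2$ for $s\le1/h$, and $F\le1$ for larger $s$. This gives

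$$
w_2\le Ch+\int_{(t/2,\infty)}\psi(t-z)\,\nu(dz).
$$

In the other direction, (8) with $f(s)=(1+s)^{-1}\mathbf 1_{\{s\le1/h\}}$ gives

$$
w_2\ge\int_{(t/2,\infty)}[\psi(t-z)-\psi(t)]\,\nu(dz).
$$

Since $k(t/2)\le2h$, we obtain $w_2=\rho_2+O(h)$. Both $w_2$ and $\rho_2$ are at least $ch$, so they are comparable.

*Case $d>2$.* By induction we may assume $w_{d-2}\asymp\rho_{d-2}$. Then $R_d\asymp h^\gamma+J_d$. Integrating (6) with $r=d>\gamma$ gives

$$
w_d\le C(k+J_d+h^\gamma).
$$

Next apply (8) with $f(s)=(1+s)^{-\gamma}$, keeping only $z>t/d$:

$$
(\gamma-1)w_d(t)\ge\int_{(t/d,\infty)}\big[w_{d-2}(t-z)-w_{d-2}(t)\big]\,\nu(dz)=k+J_d-k(t/d)\,w_{d-2}(t).
$$

We have $k(t/d)\le dh$ by (4), and $w_{d-2}\le w_d^{1-1/\gamma}$ by Jensen's inequality. This proves (10). Together, (10) and (11) give $k+J_d+h^\gamma\le Cw_d$. ∎

**Proof of Theorem 1.** Put $\gamma=N/2$, $v(s)=H_s*u_0$ and $\kappa=\frac N2(\frac1q-\frac1p)\in[0,1)$. Then $u(\cdot,t)=\mathbb Ev(E_t)$. We use two elementary facts about $v$.

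- For $s\le1$, $\|v(s)\|_{L^p(B)}\le Cs^{-\kappa}$. Apply Young's inequality to the part of $u_0$ in the doubled ball. The remaining part contributes a bounded function on $B$.
- For $s\ge1$, $v(s)\asymp(1+s)^{-\gamma}$ on $B$. Moreover, $(1+s)^\gamma v(s)\to M(4\pi)^{-\gamma}$ uniformly on $B$ as $s\to\infty$.

For large $t$ we have $F(1,t)\le1/4$. Then (7) gives $F(s,t)\le4sF(1,t)$ for $s\le1$, and $F(8,t)\ge2F(1,t)$. Consequently,

$$
\mathbb E[E_t^{-\kappa};E_t<1]\le CF(1,t),\qquad \mathbb P(E_t<1)\le F(1,t)\le\mathbb P(1\le E_t\le8).
$$

So the event $\{E_t<1\}$ contributes a nonnegative function of norm $O(w_N)$ to $u$. Its complement contributes a function comparable on $B$ to $\mathbb E[(1+E_t)^{-\gamma};E_t\ge1]\asymp w_N$. Proposition 5 now gives the rate.

Let $N\le2$. Fix $A\ge1$ and put $F_A=F(A,t)$, which tends to $0$. If $F_A>0$, then (7) gives

$$
w_N(t)\ge\frac{\gamma F_A}{4A}\int_A^{A/F_A}\frac{\sigma\,d\sigma}{(1+\sigma)^{\gamma+1}}.
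$$

The integral tends to infinity because $\gamma\le1$. Hence $F_A=o(w_N)$. It follows that $\{E_t<A\}$ contributes $o(w_N)$ both to $u$ and to $w_N$. Letting $A\to\infty$ in the second fact above gives the constant profile. ∎

## 4. Proof of Theorem 2

**Lemma 6.** *Let $d>2$, $\gamma=d/2$, $t\ge1$, and $D(s,t)=|F(s,t)-sk(t)|$. Then*

$$
\sup_{0<s\le1}\frac{D(s,t)}s+\int_0^\infty\frac{D(s,t)}{(1+s)^{\gamma+1}}\,ds\le C\big(R_d(t)+k(t)\rho_{d-2}(t)\big).
$$

*Proof.* By (6), $D\le skF+sI_d+\min\{1,(esh)^d\}$. By (9), the integral is therefore at most $C(kw_{d-2}+J_d+h^\gamma)$. For $s\le1$ and every $\tau$ we have $F(s,\tau)\le2^{\gamma-1}w_{d-2}(\tau)$, and also $(esh)^d\le Csh^\gamma$. So the supremum obeys the same bound. Now apply Proposition 5. ∎

From here to the end of Section 5, $\gamma=N/2>1$.

**Estimate (2).** For $x\ne0$, Fubini's theorem and integration by parts give

$$
Z(x,t)=-\int_0^\infty\partial_sH_s(x)\,F(s,t)\,ds,\qquad G(x)=-\int_0^\infty\partial_sH_s(x)\,s\,ds. \tag{12}
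$$

Also,

$$
|\partial_sH_s(x)|\le Cs^{-1}H_{2s}(x)\le Cs^{-\gamma-1}. \tag{13}
$$

Use the first bound in (13) for $s\le1$ and the second for $s>1$. Lemma 6 yields

$$
|Z(x,t)-kG(x)|\le C(R_N+k\rho_{N-2})(G(x)+1).
$$

Convolving with $u_0$ proves (2).

**(i) ⇒ (ii) ⇒ (iii).** The first implication follows from (2), because $\rho_{N-2}\to0$ and $\Phi$ is bounded below by a positive constant on compact sets. The second holds because $\Phi\in L^1_{\rm loc}$.

**(iii) ⇒ (i).** We use the following theorem of Embrechts, Goldie and Veraverbeke [15, Theorem 1].

> If the law of $S_1$ is subexponential, that is, $\mathbb P(S_2>t)/\mathbb P(S_1>t)\to2$, then $\mathbb P(S_1>t)\sim\nu((t,\infty))$.

Put $f(s)=(1+s)^{-\gamma}$ and consider the measures

$$
\pi_t(ds)=\frac{f(s)\,\mathbb P(E_t\in ds)}{a(t)}
$$

on the compact space $[0,\infty]$. Their masses are $w_N(t)/a(t)$. These are bounded for large $t$, by (iii) and Theorem 1 with $p=q=1$. Let $\pi$ be a weak limit along a sequence $t_n\to\infty$, and put $\mu=\pi/f$ on $[0,\infty)$.

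For each test function $\varphi$, the map $s\mapsto\langle H_s*u_0,\varphi\rangle/f(s)$ extends continuously to $[0,\infty]$. Thus, with $H_0=\delta_0$, (iii) gives

$$
\Phi=\int_{[0,\infty)}H_s*u_0\ \mu(ds)+M(4\pi)^{-\gamma}\pi(\{\infty\}).
$$

Both terms are nonnegative. Since $\Phi\in L^1+L^r$ for finite $r>N/(N-2)$, it cannot dominate a positive constant. Hence $\pi(\{\infty\})=0$.

Taking Fourier transforms gives

$$
\widehat u_0(\xi)\,|\xi|^{-2}=\widehat u_0(\xi)\int e^{-s|\xi|^2}\mu(ds)\qquad(\xi\neq0).
$$

As $\widehat u_0(0)=M>0$, the Laplace transform of $\mu$ equals $1/\lambda$ for small $\lambda>0$. By analyticity this holds for all $\lambda>0$, so $\mu$ is Lebesgue measure.

The limit does not depend on the sequence. Therefore $\pi_t\to f(s)\,ds$ weakly on $[0,\infty]$. In particular,

$$
F(s,t)\sim s\,a(t)\ \text{ for every }s>0,\qquad(\gamma-1)w_N(t)\sim a(t).
$$

Taking $s=1$ and $s=2$ shows that $S_1$ is subexponential. The quoted theorem gives $a\sim k$, and in particular $k>0$.

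By (5), $\mathbb P(1/(4h)\le E_t\le4/h)\ge1/4$. Hence

$$
c\,h^\gamma/a\le\pi_t\big([1/(4h),\infty]\big)\to0,
$$

so $h^\gamma=o(k)$. Finally, (10) gives

$$
J_N\le\big[(\gamma-1)w_N-k\big]+Nh\,w_N^{1-1/\gamma}=o(k).
$$

Thus $R_N\asymp h^\gamma+J_N=o(k)$. ∎

## 5. Proof of Theorem 3

**Lemma 7.** *Assume (Q) and fix an integer $r\ge2$. There are $C$ and $\varepsilon_0\in(0,\frac14]$ with the following properties. For $s\ge1$, $t>0$ and $\varepsilon=sh(t)$,*

$$
F(s,t)\le C(sk+\varepsilon^r),\qquad sI_r(s,t)\le C(sk+\varepsilon^r). \tag{14}
$$

*If also $\varepsilon\le\varepsilon_0$ and $0\le y\le t/2$, then*

$$
sI_r(s,t)\le s\big[k(t-y)-k(t)\big]+C\big(F(s,y)+\varepsilon^{1/3}\big)sk+C\varepsilon^r. \tag{15}
$$

*Proof.* For a given $r$, (15) implies (14). If $\varepsilon\le\varepsilon_0$, take $y=0$ and use (6). Otherwise use $F\le1$ and $sI_r\le r\varepsilon$.

The first bound in (14) holds for $r=1$ by (5). We therefore assume that bound for $r-1$ and prove (15) for $r$. Put

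$$
L=\log(1/\varepsilon),\qquad\delta=t/L,\qquad\eta=1/(4r),\qquad Y=sk+\varepsilon^r.
$$

Since $h(t)\le\varepsilon\le\varepsilon_0$, a small $\varepsilon_0$ forces $t$ and $L$ to be large. By (4), $L\le\log(t/h(1))$. So we may choose $\varepsilon_0$ such that $t_0\le\delta\le\eta t/2$.

Apply (Q) between $t$ and $t/2$, using $sk(t/2)\le2\varepsilon$ and $Y\ge\varepsilon^r$. For $0\le x\le t/2$ and $\theta=2x/t$,

$$
s\,k(t-x)\le\Lambda Y^{1-\theta}(2\varepsilon)^\theta\le\Lambda Y(2\varepsilon^{-r})^{\theta}. \tag{16}
$$

In particular,

$$
s\,k(t-2\delta)\le CY,\qquad s\,k(t-\eta t)\le C\varepsilon^{-1/2}Y.
$$

We split the integral $sI_r(s,t)$ into three ranges of $z$.

*Range $t-\delta<z\le t$.* Separating $z>t-y$ from $z\le t-y$ bounds this part by

$$
s[k(t-y)-k(t)]+CF(s,y)\,Y.
$$

*Range $t-\eta t<z\le t-\delta$.* Here $F(s,t-z)\le sh(\delta)\le L\varepsilon$. This part is at most $CL\varepsilon^{1/2}Y$.

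*Range $t/r<z\le t-\eta t$.* The induction hypothesis and (4) give

$$
F(s,t-z)\le C\big(sk(t-z)+\varepsilon^{r-1}\big).
$$

The second term contributes at most $Csk(t/r)\varepsilon^{r-1}\le C\varepsilon^r$.

For the first term, cover the range by at most $L+1$ intervals $(z_j,z_j+\delta]$ with $t/r\le z_j<t-\eta t$. The numbers $z_j$ and $t-\delta-z_j$ lie in $[\delta,t-2\delta]$ and are symmetric about its midpoint. Two applications of (Q) give

$$
\int_{(z_j,z_j+\delta]}k(t-z)\,\nu(dz)\le k(t-\delta-z_j)\,k(z_j)\le\Lambda^2k(\delta)\,k(t-2\delta).
$$

Since $sk(\delta)\le L\varepsilon$, the first term contributes at most $CL^2\varepsilon Y$.

Adding the three parts and using $L\varepsilon^{1/2}+L^2\varepsilon\le C\varepsilon^{1/3}$ proves (15). ∎

### Proof of part (a)

Take $r=N$. By (14) and $I_N\le Nh$,

$$
I_N(s,t)\le Ck+Ch\min\{1,(sh)^{N-1}\}\qquad(s\ge1).
$$

Splitting (9) at $s=A\ge1$ gives

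$$
J_N(t)\le I_N(A,t)+CA^{1-\gamma}k+Ch^\gamma, \tag{17}
$$

with $C$ independent of $A$. The choice $A=1$ proves $\rho_N\asymp k+h^\gamma$.

Suppose $h^\gamma=o(k)$ and $k(t-1)\sim k(t)$. Then $k(t-y)\sim k(t)$ for each fixed $y$, and (15) gives

$$
\limsup_{t\to\infty}I_N(A,t)/k(t)\le CF(A,y).
$$

Letting $y\to\infty$ shows that $I_N(A,t)=o(k)$. Letting $A\to\infty$ in (17) then gives $J_N=o(k)$, so (i) holds.

The converse follows from $R_N(t)\ge h^\gamma+k(t-1)-k(t)$, valid for $t\ge2$. ∎

### Proof of part (b)

*Step 1: values of $s$ well below $1/h$.* Use (15) with $r=N$ and $y=t\sqrt\varepsilon$. By (4) and (5), $F(s,y)\le\sqrt\varepsilon$. Moreover, as $\varepsilon\to0$, uniformly in $s\ge1$,

$$
s[k(t-y)-k(t)]\le o(1)\,sk+C\varepsilon^N.
$$

In the log-convex case this follows from (16) with $\Lambda=1$ and $\theta=2\sqrt\varepsilon$. In the regularly varying case it follows from the uniform convergence theorem, because $\varepsilon\to0$ forces $t\to\infty$.

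For $s<1$, use $I_N(s,t)\le I_N(1,t)$. By (6), there is therefore a function $\omega$ with $\omega(0+)=0$ such that

$$
|F(s,t)-sk|\le\omega(\sigma)\,sk+Csh^N+C(sh)^N
\quad\text{if }h\le\sigma\le\varepsilon_0,\ \ 0<s\le\sigma/h. \tag{18}
$$

*Step 2: concentration.* We claim that along any sequence $t\to\infty$ on which $k/h\to0$,

$$
F(\tau/h,t)\to\mathbf 1_{\{\tau>1\}}\qquad(\tau>0,\ \tau\ne1). \tag{19}
$$

Fix $\theta\in(0,1)$. Apply (Q) between $\theta t/2$ and $t$, with weight $\lambda=\theta/(2-\theta)$:

$$
k(\theta t)\le\Lambda(2h/\theta)^{1-\lambda}k^\lambda=o(h).
$$

Put $s=\tau/h$ and remove from $S$ the jumps larger than $\theta t$. This changes $S_s$ with probability at most $sk(\theta t)\to0$. The truncated variable has mean between $\tau t-stk(\theta t)$ and $\tau t$, and variance at most $\theta\tau t^2$. Apply Chebyshev's inequality and then let $\theta\to0$. We obtain $S_{\tau/h}/t\to\tau$ in probability, which proves (19).

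*Step 3: the fundamental solution.* We show that, as $t\to\infty$ and $|x|^2h\to0$ with $x\ne0$,

$$
Z(x,t)-kG(x)-(h/4\pi)^\gamma=o\big((k+h^\gamma)G(x)+h^\gamma\big). \tag{20}
$$

By passing to subsequences, it suffices to treat sequences on which either $k/h\to0$ or $k/h\ge c>0$.

We have $H_{1/h}(x)\sim(h/4\pi)^\gamma$, and (12) gives

$$
Z(x,t)-kG(x)-H_{1/h}(x)=-\int_0^\infty\partial_sH_s(x)\big[F(s,t)-sk-\mathbf 1_{\{s>1/h\}}\big]\,ds.
$$

Fix $\sigma\le\varepsilon_0$. By (13) and (18), the part $s\le\sigma/h$ is bounded by

$$
C\big(\omega(\sigma)k+h^N\big)G(x)+C\sigma^\gamma h^\gamma,
$$

with $C$ independent of $\sigma$. The remaining part is bounded by

$$
Ch^\gamma\int_\sigma^\infty\tau^{-\gamma-1}\Big|F(\tau/h,t)-\mathbf 1_{\{\tau>1\}}-\tau\frac kh\Big|\,d\tau.
$$

If $k/h\to0$, this is $o(h^\gamma)$ by (19) and dominated convergence. If $k/h\ge c$, it is $O_\sigma(h^\gamma)$. That is $o(kG(x))$, because

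$$
kG(x)\ge c'h^\gamma(|x|^2h)^{1-\gamma}.
$$

Letting $\sigma\to0$ proves (20).

*Step 4: convolution with $u_0$.* Let $\eta>0$. By (20), there is $\delta>0$ such that, for all large $t$ and $0<|z|^2h\le\delta$,

$$
|Z(z,t)-kG(z)-(h/4\pi)^\gamma|\le\eta\big((k+h^\gamma)G(z)+h^\gamma\big).
$$

For $|z|^2h>\delta$, the left side is at most $C_\delta h^\gamma$. This follows from $k\le h$ and $Z(z,t)\le\sup_sH_s(z)\le C|z|^{-N}$.

If $|x|\le\ell(t)$, $|x-y|^2h>\delta$ and $t$ is large, then $|y|\ge\frac12(\delta/h)^{1/2}$. The error in (3) is therefore at most

$$
\eta\big((k+h^\gamma)\Phi(x)+Mh^\gamma\big)+C_\delta h^\gamma\int_{|y|\ge\frac12(\delta/h)^{1/2}}u_0(y)\,dy.
$$

The integral tends to $0$ and $\eta$ is arbitrary. This proves (3).

If $h^\gamma=o(k)$, then (3) implies (ii), and hence (i). The converse follows from $R_N\ge h^\gamma$. ∎

## 6. Examples and other operators

In the examples, $N\ge3$. The stated limits hold in $L^p_{\rm loc}$ whenever $\Phi\in L^p_{\rm loc}$.

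**The Caputo derivative.** Here $h=k/(1-\alpha)$, and $\nu(dz)\asymp t^{-1-\alpha}dz$ on $(t/N,t]$. The recursion gives

$$
\rho_1\asymp t^{-\alpha/2},\qquad\rho_2\asymp t^{-\alpha}\log t,\qquad\rho_N\asymp t^{-\alpha},\qquad R_N\le Ck\rho_{N-2}.
$$

By (2), uniformly on compact sets and for merely integrable data,

$$
\frac{\Gamma(1-\alpha)\,t^\alpha u(x,t)}{\Phi(x)}-1=
\begin{cases}
O(t^{-\alpha/2}),&N=3,\\
O(t^{-\alpha}\log t),&N=4,\\
O(t^{-\alpha}),&N\ge5.
\end{cases}
$$

The error exponents stated in Section 5 of the arXiv version of [1] are smaller than $\alpha/2$. Since $\Phi(x)\ge c(1+|x|)^{2-N}$, formula (3) also shows that the left side tends to $0$ uniformly in every region $|x|\le\ell(t)=o(t^{\alpha/2})$.

**Power tails of any order.** Let $k(t)\sim ct^{-\beta}$ with $\beta>0$. If $\beta\le1$, then $h=O(t^{-\beta}\log t)$. If $\beta>1$, then $h\sim m/t$, where $m=b+\int_0^\infty k$. Theorem 3 gives

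$$
\begin{aligned}
t^\beta u&\to c\,\Phi&&\text{if }N>2\beta,\\
t^{N/2}u&\to c\,\Phi+M(m/4\pi)^{N/2}&&\text{if }N=2\beta,\\
t^{N/2}u&\to M(m/4\pi)^{N/2}&&\text{if }N<2\beta.
\end{aligned}
$$

So the critical dimension for the Newtonian profile is $2\max(1,\beta)$.

**Ultraslow and tempered memory.** For $k(t)=\int_0^1t^{-\alpha}\Gamma(1-\alpha)^{-1}d\alpha$ we have $h\sim k\sim1/\log t$. Hence $(\log t)\,u\to\Phi$.

For $b=0$ and $k(t)=t^{-\alpha}e^{-t}/\Gamma(1-\alpha)$, we get $t^{N/2}u\to M(4\pi)^{-N/2}$. The Cesàro means in this case have profile $\Phi$ by [9, Theorem 1.1]. Thus time averages do not determine the profile of $u$.

**The integral term in $R_N$ cannot be dropped.** Let $b=0$, $0<\alpha<1$, $t_n=e^{n^2}$, and

$$
k(t)=t^{-\alpha}\exp\Big(-\sum_{n\ge1}n^{-1/2}\,\big|[t_n-n,t_n]\cap[0,t]\big|\Big).
$$

The sum is $O((\log t)^{3/4})$, so $k(t)=t^{-\alpha+o(1)}$. Since $h\le t^{-\alpha}/(1-\alpha)$, we have $h^{N/2}=o(k)$. Also $k(t-1)\sim k(t)$.

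However, (4) gives $\rho_{N-2}\ge cn^{1-N/2}$ on $[0,n]$. Therefore

$$
\frac{R_N(t_n)}{k(t_n)}\ge c\,n^{1-N/2}\big(e^{\sqrt n}-1\big)\to\infty.
$$

This kernel has the same power order as the Caputo kernel. Yet by Theorem 2 the Newtonian profile fails in every dimension, for every datum and every normalization.

**Other spatial operators.** The sufficiency of the criterion uses only the decay of the semigroup.

**Proposition 8.** *Let $d>2$ be real, $k>0$ and $R_d=o(k)$. Let $v$ be a continuous map from $[0,\infty)$ to a Banach space, with $\|v(s)\|\le C(1+s)^{-d/2}$. Then*

$$
\frac{\mathbb Ev(E_t)}{k(t)}\to\int_0^\infty v(s)\,ds.
$$

*Proof.* Put $f(s)=(1+s)^{-d/2}$. By Lemma 6, $F(\cdot,t)/k(t)$ converges to $s$ in $L^1((1+s)^{-d/2-1}ds)$. Hence $w_d/k\to\int_0^\infty f$. By monotonicity in $s$, the convergence of $F/k$ is also pointwise. So the measures $f(s)\mathbb P(E_t\in ds)/k(t)$ converge weakly to $f(s)\,ds$, with no loss of mass. Integrate the bounded continuous function $v/f$ against them. ∎

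Take $v(s)=e^{s\mathcal A}u_0$ in $L^p(B)$, with $p<\infty$ and $u_0\in L^1\cap L^\infty$. Then the mild solution of (1), with $\mathcal A$ in place of $\Delta$, satisfies $u/k\to(-\mathcal A)^{-1}u_0$ whenever $R_d=o(k)$. This applies to $\mathcal A=-(-\Delta)^\sigma$ with $d=N/\sigma>2$. By Nash's estimate [16], it also applies with $d=N\ge3$ to symmetric, uniformly elliptic divergence-form operators with bounded measurable coefficients.

## References

1. C. Cortázar, F. Quirós, N. Wolanski, *A heat equation with memory: large-time behavior*, J. Funct. Anal. 281 (2021); arXiv:2005.02860.
2. C. Cortázar, F. Quirós, N. Wolanski, *Large-time behavior for a fully nonlocal heat equation*, Vietnam J. Math. 49 (2021).
3. J. Kemppainen, J. Siljander, V. Vergara, R. Zacher, *Decay estimates for time-fractional and other non-local in time subdiffusion equations in $\mathbb R^d$*, Math. Ann. 366 (2016); arXiv:1403.1737.
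4. Z.-Q. Chen, *Time fractional equations and probabilistic representation*, Chaos Solitons Fractals 102 (2017).
5. Z.-Q. Chen, P. Kim, T. Kumagai, J. Wang, *Heat kernel estimates for time fractional equations*, Forum Math. 30 (2018).
6. S. Cho, P. Kim, *Estimates on the tail probabilities of subordinators and applications to general time fractional equations*, Stochastic Process. Appl. 130 (2020); arXiv:1905.00341.
7. A. N. Kochubei, Y. Kondratiev, J. L. da Silva, *Random time change and related evolution equations: time asymptotic behavior*, arXiv:1901.10015.
8. N. Ajaber, A. Alshehri, H. Altamimi, M. Majdoub, E. Mliki, *Subordinators and generalized heat kernels: random time change and long time dynamics*, arXiv:2404.12067.
9. M. Majdoub, E. Mliki, *Long-time asymptotics for subordinated fractional diffusion equations*, arXiv:2509.10203.
10. W. Cvetko, E. Cherkaev, *Anomalous diffusion memory factorization: characteristic timescales and application to inverse problem*, arXiv:2608.21674.
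11. D. Denisov, S. Foss, D. Korshunov, *Asymptotics of randomly stopped sums in the presence of heavy tails*, Bernoulli 16 (2010); arXiv:0808.3697.
12. D. Kh. Fuk, S. V. Nagaev, *Probability inequalities for sums of independent random variables*, Theory Probab. Appl. 16 (1971).
13. G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
14. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
15. P. Embrechts, C. M. Goldie, N. Veraverbeke, *Subexponentiality and infinite divisibility*, Z. Wahrsch. Verw. Gebiete 49 (1979), 335–347.
16. J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).
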